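\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A short proof of ill-posedness for the Navier-Stokes equations in $\dot B^{-1}_{\infty,q}$}

\vspace*{0.7cm}

\begin{minipage}{13cm}
\footnotesize {\bf Abstract.} B.~Wang proved that the incompressible Navier-Stokes equations on $\R^n$, $n\ge2$, exhibit norm inflation in $\dot B^{-1}_{\infty,q}$, even when $q\le 2$ and this space is contained in $BMO^{-1}$. We give an elementary proof which covers all $n\ge 2$ and $1\le q<\infty$ at once. The initial velocity is a single wave with phase $x_1+\sqrt{1+x_2^2}$, cut off at a large distance. Seen from far away, its averaged momentum flux jumps across a hyperplane. The dilates of one divergence free test field detect this jump at every intermediate scale, and only a short time $L^\infty$ estimate of the solution is needed. Without the cut-off, the solution leaves $\dot B^{-1}_{\infty,q}$ instantly.
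\end{minipage}
\end{center}

\section{Introduction}\label{sect1}

Consider the Navier-Stokes system (NS) for a velocity $u$ and a pressure $p$ on $[0,\infty)\times\R^n$, $n\ge2$:
\begin{align}\label{NS}
u_t-\Delta u+\dv(u\otimes u)+\nabla p=0,\quad \dv u=0,\quad u|_{t=0}=\delta u_0 .
\end{align}
Here $\dv u_0=0$ and $\delta>0$ is small. With the Leray projection $\mathbb P=I-\nabla\Delta^{-1}\dv$, its mild form is
\begin{align}\label{mild}
u(t)=\delta e^{t\Delta}u_0-B(u)(t),\qquad
B(u)(t)=\int_0^t e^{(t-\tau)\Delta}\,\mathbb P\dv(u\otimes u)(\tau)\,d\tau .
\end{align}
The problem is preserved by the dilations
\begin{align}\label{scaling}
u_0(x)\mapsto\lambda u_0(\lambda x),\qquad u(t,x)\mapsto \lambda u(\lambda^2t,\lambda x),
\end{align}
and so are the norms, up to equivalence, of the critical spaces
$$
\dot B^{-1}_{\infty,1}\subset\dot B^{-1}_{\infty,2}\subset BMO^{-1}\subset \dot B^{-1}_{\infty,\infty}.
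$$

Bourgain and Pavlovi\'c \cite{BP} discovered norm inflation for NS in $\dot B^{-1}_{\infty,\infty}$. In $\dot B^{-1}_{\infty,q}$ with $q>2$, the solution map fails to be $C^2$ by Germain \cite{Ge} and fails to be continuous by Yoneda \cite{Yo}. On the positive side, Koch and Tataru solved \eqref{mild} by a contraction in the space $X$ with norm
$$
\|u\|_X=\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}
+\sup_{x\in\R^n,\,R>0}\Big(R^{-n}\int_0^{R^2}\!\!\int_{|y-x|<R}|u|^2\,dy\,dt\Big)^{1/2}.
$$

\begin{thm}\label{KT} {\rm (Koch and Tataru \cite{KT})}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that, if $\dv u_0=0$ and $\|\delta u_0\|_{BMO^{-1}}\le\varepsilon_0$, then \eqref{mild} has a unique small solution in $X$. It is the limit in $X$ of the iterates
$$u^{(0)}=0,\qquad u^{(m+1)}=\delta e^{t\Delta}u_0-B(u^{(m)}).$$
\end{thm}

We denote this solution by $u(\delta,t)$, or simply $u(t)$. Wang \cite{Wa} showed that it does not depend continuously on the data in $\dot B^{-1}_{\infty,q}$, $1\le q\le2$, and remarked that the same holds for every finite $q$. Our purpose is to give a short proof of this result, in the following form.

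\begin{thm}\label{main} {\rm (Norm inflation)}
Let $n\ge2$. There are $c,C,\delta_0>0$ with the following property. For every $T>0$ and every integer $k\ge1$ there is a divergence free $u_0\in C_c^\infty(\R^n;\R^n)$ such that, for all $1\le q<\infty$,
\begin{align}\label{inflation}
\|u_0\|_{\dot B^{-1}_{\infty,q}}\le C,\qquad
\|u(\delta,T)\|_{\dot B^{-1}_{\infty,q}}\ge c\,\delta^2k^{1/q}\quad\text{if}\ \ C2^{-k}\le\delta\le\delta_0 .
\end{align}
In particular, for each $1\le q<\infty$:
\begin{itemize}
\item[\rm (i)] Given $0<\delta\le\delta_0$, for every sufficiently large $N$ there is $u_0$ with $\|u_0\|_{\dot B^{-1}_{\infty,q}}\le C$ and
$\|u(\delta,1/N)\|_{\dot B^{-1}_{\infty,q}}\ge(\log N)^{1/(2q)}$.
\item[\rm (ii)] For every $T>0$, the map $\delta u_0\mapsto u(\delta,T)$ is discontinuous at the origin of $\dot B^{-1}_{\infty,q}$.
\end{itemize}
\end{thm}

Statements (i) and (ii) contain \cite[Theorem 1.2]{Wa}. The proof there superposes many wave packets, separated both in space and in frequency, and estimates their interactions in the second iterate. It controls the pressure through a small angle between frequencies, treats $n=2$ separately, and bounds the higher iterates by a bilinear estimate in $X\cap L^\infty BMO^{-1}$. Cui \cite{Cu} refined that argument to logarithmic Besov spaces, and Li, Yu and Zhu \cite{LYZ1} adapted the construction to the stationary problem. We know of no proof for $q\le2$ along other lines. None of these steps is needed below, and Theorem \ref{KT} serves only to specify the solution.

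Several ingredients come from earlier work. Inflation by transfer from high to low frequencies goes back to \cite{BP}, and the idea of letting one frequency feed many lower dyadic blocks equally is Wang's. The closest precedent for our use of a jump is due to Guo, Ye and Yin \cite{GYY}. In their work on the Camassa-Holm equation they multiply a fast cosine by a smoothed step function to show that $B^0_{\infty,1}(\R)$ is not an algebra; see also \cite{LYZ2}. Producing a stress as the average of the square of a wave is standard in convex integration, and is used for NS in critical spaces in \cite{CP,CLY}. Testing the equation against a frequency localized field for a short time is in the spirit of Cheskidov and Shvydkoy \cite{CS}. Lemma \ref{short} is the classical local estimate for bounded data; cf.\ \cite{GIM}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $\langle f,g\rangle$ for the integral of the scalar product of two vector or matrix fields. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $n$ and on the fixed functions $\psi,\rho$ below. Fix a radial $\psi\in C_c^\infty(\R^n;[0,1])$ with $\psi(\xi)=1$ for $|\xi|\le5/4$ and $\psi(\xi)=0$ for $|\xi|\ge3/2$. Then $\varphi=\psi-\psi(2\,\cdot)$ equals $1$ for $3/4\le|\xi|\le5/4$. With $\widehat f(\xi)=\mathscr Ff(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, set
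$$
\triangle_j=\mathscr F^{-1}\varphi(2^{-j}\cdot)\mathscr F,\qquad
\|f\|_{\dot B^{-1}_{\infty,q}}=\big\|\big(2^{-j}\|\triangle_jf\|_\infty\big)_{j\in\mathbb Z}\big\|_{\ell^q}.
$$
This norm is nonincreasing in $q$, and is exactly invariant under \eqref{scaling} when $\lambda\in2^{\mathbb Z}$. Besides Bernstein's inequality $\|\triangle_j\partial^\alpha f\|_\infty\le C_\alpha 2^{j|\alpha|}\|f\|_\infty$, we use one standard linear fact (see \cite[Chapter 11]{LR}).

\begin{prop}\label{oseen} {\rm (Oseen kernel estimate)}
For $t>0$, the operator $e^{t\Delta}\mathbb P\dv$ is the convolution with a kernel whose $L^1$ norm is at most $Ct^{-1/2}$.
\end{prop}

The following picture motivates the proof but is not used in it. Away from the hyperplane $x_2=0$, our initial velocity is close to $v\cos(x_1+|x_2|)$, where
\begin{align}\label{v}
v(x)=(\sgn x_2,\,-1,\,0,\dots,0).
\end{align}
At large scales $u_0\otimes u_0$ averages to $\frac12v\otimes v$, which exerts the force
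$$-\tfrac12\dv(v\otimes v)=\big(\tfrac12\partial_2\sgn x_2,\,0,\dots,0\big).$$
This force is divergence free, so the pressure cannot absorb it. As the derivative of a bounded function, it lies in $BMO^{-1}$. But it is homogeneous of degree $-1$, so all dyadic blocks contribute equally to its $\dot B^{-1}_{\infty,q}$ norm.

Section \ref{sect2} contains the whole proof of Theorem \ref{main}. Section \ref{sect3} adds a matching upper bound and an example in which the norm becomes infinite.

\section{Proof of Theorem \ref{main}: all $n\ge2$}\label{sect2}

\subsection{Estimates on the data and the quadratic term}

Let $\theta(x)=x_1+\sqrt{1+x_2^2}$. For $k\ge1$ define
\begin{align}\label{u0}
g(x)=\psi(2^{-3k}x)\cos\theta(x),\qquad u_0=(-\partial_1\partial_2g,\ \partial_1^2g,\ 0,\dots,0).
\end{align}
Then $u_0\in C_c^\infty$, $\dv u_0=0$, and
\begin{align}\label{inner}
u_0(x)=\Big(\frac{x_2}{\sqrt{1+x_2^2}},\,-1,\,0,\dots,0\Big)\cos\theta(x)\qquad\text{for }|x|\le2^{3k}.
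\end{align}

\begin{lem}\label{data}
Uniformly in $k$, we have $\|u_0\|_\infty+\|\nabla u_0\|_\infty\lesssim1$ and $2^{-j}\|\triangle_ju_0\|_\infty\lesssim2^{-|j|}$ for $j\in\mathbb Z$. Hence
$\|u_0\|_{BMO^{-1}}\lesssim\|u_0\|_{\dot B^{-1}_{\infty,1}}\lesssim1$.
\end{lem}
{\bf Proof.} The function $g$ and its derivatives up to order three are bounded uniformly in $k$. This gives the first bound, and so $\|\triangle_ju_0\|_\infty\lesssim1$. Bernstein's inequality gives $\|\triangle_ju_0\|_\infty\lesssim2^{2j}\|g\|_\infty\le 2^{2j}$. $\hfill\Box$

\medskip
Next we choose the test field. Fix a real Schwartz function $\rho\ne0$ such that $\widehat\rho$ is radial, nonnegative and supported in $3/4\le|\xi|\le5/4$. The field
$$w=(-\partial_2^2\rho,\ \partial_1\partial_2\rho,\ 0,\dots,0)$$
is divergence free. After multiplying $\rho$ by a positive constant,
\begin{align}\label{trace}
\int_{\{x_2=0\}}w_1=\frac1{2\pi}\int_\R s^2\,\widehat\rho(0,s,0,\dots,0)\,ds=1 .
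\end{align}
Put $w^j(x)=2^{(n-1)j}w(2^jx)$. Then $\triangle_jw^j=w^j$ and $\|\nabla^mw^j\|_1=2^{(m-1)j}\|\nabla^m w\|_1$ for $m\ge0$. Thus every bounded field $f$ satisfies
\begin{align}\label{dual}
|\langle f,w^j\rangle|=|\langle\triangle_jf,w^j\rangle|\lesssim2^{-j}\|\triangle_jf\|_\infty .
\end{align}
We shall use the $k$ indices in $J_k=\{j\in\mathbb Z:\ -2k<j\le-k\}$.

\begin{lem}\label{flux}
Let $Q_j=\langle u_0\otimes u_0,\nabla w^j\rangle$. Then $\max_{j\in J_k}|Q_j-1|\to0$ as $k\to\infty$.
\end{lem}
{\bf Proof.} Take any sequence $j=j(k)\in J_k$ and put $\lambda=2^{-j}\in[2^k,2^{2k}]$. A change of variables gives
$$Q_j=\int(u_0\otimes u_0)(\lambda y):\nabla w(y)\,dy.$$
Formula \eqref{inner} applies at $x=\lambda y$ whenever $|y|\le2^k$. Therefore, with $v$ as in \eqref{v}, the difference $u_0(\lambda y)-v(y)\cos\theta(\lambda y)$ tends to $0$ pointwise as $k\to\infty$. It is uniformly bounded, so by dominated convergence
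$$
Q_j=\frac12\int\big(1+\cos2\theta(\lambda y)\big)F(y)\,dy+o(1),
$$
where, since $\partial_1w_1+\partial_2w_2=0$,
$$
F=(v\otimes v):\nabla w=-\sgn(y_2)\,(\partial_1w_2+\partial_2w_1).
$$
We have $\partial_{y_1}[\theta(\lambda y)]=\lambda$ and $\partial_1F\in L^1$. One integration by parts in $y_1$ thus shows that the cosine contributes $O(\lambda^{-1})$. In $\int F$, the term with $\partial_1w_2$ vanishes upon integration in $y_1$. Hence, by \eqref{trace},
$$
\frac12\int F\,dy=-\frac12\int\sgn(y_2)\,\partial_2w_1\,dy=\int_{\{y_2=0\}}w_1=1,
$$
and $Q_j\to1$. $\hfill\Box$

\subsection{Estimates on the solution for short times}

\begin{lem}\label{short}
There is $\delta_0\in(0,1]$, independent of $k$, such that for $0<\delta\le\delta_0$ the solution of Theorem \ref{KT} exists and satisfies
\begin{align}\label{Linfty}
\|u(t)\|_\infty\lesssim\delta,\qquad\|u(t)-\delta u_0\|_\infty\lesssim\delta\sqrt t\qquad(0<t\le1).
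\end{align}
\end{lem}
{\bf Proof.} By Lemma \ref{data}, Theorem \ref{KT} applies for small $\delta$, and $\|u_0\|_\infty\le A$ with $A$ independent of $k$. By Proposition \ref{oseen},
\begin{align}\label{B}
\|B(f)(t)\|_\infty\le C_0\sqrt t\,\sup_{0<\tau\le t}\|f(\tau)\|_\infty^2 .
\end{align}
Assume also $4C_0A\delta\le1$. If $|u^{(m)}|\le2A\delta$ on $(0,1]\times\R^n$, then $|u^{(m+1)}|\le A\delta+C_0(2A\delta)^2\le2A\delta$ there. So all the iterates obey this bound, and so does their limit $u$. The second estimate follows from \eqref{mild}, \eqref{B} and $\|e^{t\Delta}u_0-u_0\|_\infty\lesssim\sqrt t\,\|\nabla u_0\|_\infty$. $\hfill\Box$

\subsection{Proof of Theorem \ref{main}}

Let $0<\delta\le\delta_0$, $0<t\le1$ and $j\le0$. Pair \eqref{mild} with $w^j$. Since $u$ is bounded, Proposition \ref{oseen} and Fubini's theorem allow us to move $e^{(t-\tau)\Delta}\mathbb P\dv$ onto $w^j$. As $\mathbb Pw^j=w^j$, the projection disappears:
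\begin{align}\label{weak}
\langle u(t),w^j\rangle=\delta\langle e^{t\Delta}u_0,w^j\rangle
+\int_0^t\big\langle(u\otimes u)(\tau),\,e^{(t-\tau)\Delta}\nabla w^j\big\rangle\,d\tau .
\end{align}
The first term on the right is $O(\delta2^j)$, by \eqref{dual} and Lemma \ref{data}. In the integral we have $\|u\otimes u\|_\infty\lesssim\delta^2$ and $\|\nabla w^j\|_1\lesssim1$. Moreover, by \eqref{Linfty} and $j\le0$,
\begin{align*}
\|(u\otimes u)(\tau)-\delta^2u_0\otimes u_0\|_\infty&\lesssim\delta^2\sqrt t,\\
\|e^{(t-\tau)\Delta}\nabla w^j-\nabla w^j\|_1&\le t\,\|\Delta\nabla w^j\|_1\lesssim t .
\end{align*}
So the integrand equals $\delta^2Q_j+O(\delta^2\sqrt t)$. Using \eqref{dual} on the left of \eqref{weak}, we obtain
\begin{align}\label{key}
C\,2^{-j}\|\triangle_ju(t)\|_\infty\ \ge\ \delta^2t\,\big(Q_j-C_1\sqrt t\,\big)-C_1\delta2^j ,
\end{align}
with constants independent of $k,j,\delta,t$.

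Fix $t_0\in(0,1]$ with $C_1\sqrt{t_0}\le1/4$, and let $t\in[t_0/4,t_0]$. Suppose that $2^k\ge C_2/\delta$, so that also $2^k\ge C_2$. If the constant $C_2$ is large enough, then for all $j\in J_k$ we have $Q_j\ge3/4$ by Lemma \ref{flux}, and $C_1\delta2^j\le\delta^2t_0/16$. The right side of \eqref{key} is then at least $\delta^2t_0/16$. Taking the $\ell^q$ norm over the $k$ indices in $J_k$ gives
\begin{align}\label{lower}
\|u(t)\|_{\dot B^{-1}_{\infty,q}}\ge c\,\delta^2k^{1/q}\qquad(t_0/4\le t\le t_0).
\end{align}

Given $T>0$, choose $\lambda\in2^{\mathbb Z}$ with $\lambda^2T\in[t_0/4,t_0]$, and replace $u_0$ by $\lambda u_0(\lambda\,\cdot)$. The iterates, and hence the solution, transform by \eqref{scaling}, and the Besov norms are unchanged. Thus Lemma \ref{data} and \eqref{lower} give \eqref{inflation}.

For (i), take $T=1/N$ and $k=\lceil\log N\rceil$, with $N$ so large that $C2^{-k}\le\delta$ and $c\delta^2(\log N)^{1/(2q)}\ge1$. For (ii), take $\delta=k^{-1/(4q)}$ and let $k\to\infty$. Then $\|\delta u_0\|_{\dot B^{-1}_{\infty,q}}\to0$, while $\|u(\delta,T)\|_{\dot B^{-1}_{\infty,q}}\ge ck^{1/(2q)}\to\infty$. $\hfill\Box$

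\section{Other bounds and other data}\label{sect3}

The norms in \eqref{lower} are finite, and $k^{1/q}$ is their true order of growth. For $q=\infty$ the same solutions stay small.

\begin{prop}
Let $u_0$ be given by \eqref{u0}, $0<\delta\le\delta_0$ and $1\le q\le\infty$. Then
$$\|u(\delta,t)\|_{\dot B^{-1}_{\infty,q}}\lesssim\delta+\delta^2k^{1/q}\qquad(0<t\le1).$$
\end{prop}
{\bf Proof.} By Proposition \ref{oseen} and Young's inequality, \eqref{B} has the companion
$$\|B(f)(t)\|_2\le C_0\sqrt t\,\sup_{0<\tau\le t}\|f(\tau)\|_\infty\|f(\tau)\|_2 .$$
The induction in Lemma \ref{short} and Fatou's lemma then give $\|u(t)\|_2\le2\delta\|u_0\|_2\lesssim\delta2^{3kn/2}$ for $t\le 1$. The kernel of $2^{-j}\triangle_j\mathbb P\dv$ is $2^{jn}K(2^jx)$, with $K$ a fixed Schwartz function. Estimating $u\otimes u$ in $L^1$ or in $L^\infty$, and using \eqref{B} when $j>0$, we find
$$2^{-j}\|\triangle_jB(u)(t)\|_\infty\lesssim\delta^2\min\{2^{n(j+3k)},\,1,\,2^{-j}\}.$$
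The $\ell^q$ norm of the right side is $O(\delta^2k^{1/q})$. The linear term in \eqref{mild} contributes $O(\delta)$ by Lemma \ref{data}. $\hfill\Box$

\medskip
If decay at infinity is not required, one initial velocity serves for all small $\delta$ and $t$.

\begin{prop}
Let $u_0$ be given by the formula in \eqref{inner} on all of $\R^n$. Then $u_0\in\dot B^{-1}_{\infty,1}$, but
$$u(\delta,t)\notin\dot B^{-1}_{\infty,q}\qquad\text{for all }\ 0<\delta\le\delta_0,\ \ 0<t\le t_0,\ \ 1\le q<\infty .$$
\end{prop}
{\bf Proof.} This is \eqref{u0} with $g=\cos\theta$. The proofs of Lemmas \ref{data} and \ref{short} and of \eqref{key} used only the bounds on $g$ and its derivatives, so they hold with the same constants. The proof of Lemma \ref{flux} now shows that $Q_j\to1$ as $j\to-\infty$. By \eqref{key},
$$\liminf_{j\to-\infty}2^{-j}\|\triangle_ju(\delta,t)\|_\infty\ge c\,\delta^2t>0,$$
so this sequence belongs to no $\ell^q$ with $q<\infty$. $\hfill\Box$

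\begin{thebibliography}{99}
\footnotesize

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, J. Funct. Anal. {\bf 255} (2008), 2233--2247.

\bibitem{CLY} Z. Chen, S. Liu and Z. Yin, Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:2611.25612.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, Ill-posedness of basic equations of fluid dynamics in Besov spaces, arXiv:0904.2196.

\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.

\bibitem{Cu} S. Cui, Sharp well-posedness and ill-posedness of the Navier-Stokes initial value problem in Besov-type spaces, arXiv:1505.00865.

\bibitem{Ge} P. Germain, The second iterate for the Navier-Stokes equation, J. Funct. Anal. {\bf 255} (2008), 2248--2264.

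\bibitem{GIM} Y. Giga, K. Inui and S. Matsui, On the Cauchy problem for the Navier-Stokes equations with nondecaying initial data, Hokkaido University Preprint Series in Mathematics {\bf 410} (1998).

\bibitem{GYY} Y. Guo, W. Ye and Z. Yin, Ill-posedness for the Cauchy problem of the Camassa-Holm equation in $B^1_{\infty,1}(\R)$, arXiv:2112.10081.

\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. {\bf 157} (2001), 22--35.

\bibitem{LR} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier-Stokes Problem, Chapman \& Hall/CRC, 2002.

\bibitem{LYZ1} J. Li, Y. Yu and W. Zhu, Ill-posedness for the stationary Navier-Stokes equations in critical Besov spaces, arXiv:2204.08295.

\bibitem{LYZ2} J. Li, Y. Yu and W. Zhu, Ill-posedness for the periodic Camassa-Holm type equations in the end-point critical Besov space $B^1_{\infty,1}$, arXiv:2303.05671.

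\bibitem{Wa} B. Wang, Ill-posedness for the Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, Adv. Math. {\bf 268} (2015), 350--372; arXiv:1403.2461.

\bibitem{Yo} T. Yoneda, Ill-posedness of the 3D Navier-Stokes equations in a generalized Besov space near $BMO^{-1}$, J. Funct. Anal. {\bf 258} (2010), 3376--3387.

\end{thebibliography}

\end{document}
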